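\documentclass[10pt,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\head}[1]{\vspace*{5pt}\noindent\textsc{#1}}
\newcommand{\pf}{\vspace*{2pt}\noindent{\em Proof:} }
\newcommand{\dend}{~\hfill$\diamond$}
\newcommand{\pend}{~\hfill$\bullet$}

\begin{document}

\title{Worst-Case Performance of Distributed Detection in Correlated Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A known signal in correlated Gaussian noise is observed by $n$ sensors, each of which reports one of $m$ symbols to a fusion center. Willett, Swaszek and Blum~\cite{WSB} showed that threshold rules can fail in this problem already for two one-bit sensors, and its best error probability has remained unknown. We characterize that probability under the least favorable correlation, for a given centralized signal-to-noise ratio $d^2$. It vanishes as $d\to\infty$ if and only if $m\geq 2n-2$.

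For even $m$ we find the exact error floor below this threshold, the exact constant of the $d^{-(n-1)}$ decay at the threshold, and the exact error exponent above it, which is $(1-2(n-1)/m)^2$ times the centralized one. All three follow from explicit upper and lower bounds that hold at every $d$. We also find the exact large-network asymptotics, uniformly in $d$. Dithered periodic quantizers attain each of these limits, and none of them improves when the sensors overhear earlier messages. Applications include the two-sensor problem, networks exposed to a few strong interferers, and the choice of the bit budget.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} the observations of a sensor network are independent given the hypothesis, distributed detection is well understood. Each node quantizes its own likelihood ratio, and the design reduces to the choice of a few thresholds~\cite{TenneySandell,Tsitsiklis}. For a known signal in independent Gaussian noise, one bit per sensor already drives the error to zero as the signal-to-noise ratio (SNR) grows.

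Sensors that share an environment, however, also share its disturbances. A centralized receiver copes with this easily, since it cancels the common part of the noise by a linear combination of the samples. In a network the samples are quantized before they can be combined. If the common noise is strong, each sample alone says almost nothing about the hypothesis, and the few bits that describe it must preserve its relation to samples that the sensor has never seen.

It is therefore natural to ask what error probability $n$ sensors with $m$-level quantizers can guarantee, whatever the correlation, when the centralized SNR is given. In particular, how many levels are needed for a high SNR to translate into a small error? These are the questions answered here. The designer knows the signal and the covariance, and the quantizers and the fusion rule are unrestricted.

\subsection{Related work \& motivations}

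With dependent observations, the design of an optimal two-sensor system is NP-hard in general~\cite{TsitsiklisAthans}. The closest work to ours is that of Willett, Swaszek and Blum~\cite{WSB}, who studied the Bayes-optimal binary quantization of correlated Gaussian samples, mainly for two sensors. They found parameters for which one threshold per sensor suffices, others for which it does not, and examples in which the best fusion rule is the exclusive OR. Chen, Chen and Varshney~\cite{CCV} later identified classes of dependent problems whose optimal rules keep the structure of the independent case. These results describe the form of good rules. They do not bound the performance of all rules for a general covariance.

Modular reduction is a known way to compress correlated data when only a linear combination is wanted. It appears in the coding of sums~\cite{KornerMarton,KrithivasanPradhan}, in integer-forcing source coding~\cite{OrdentlichErez}, and in relaying with correlated noises~\cite{GuoDraperYu}. Our detector belongs to this family, and the novelty of this paper lies mainly in the converse bounds.

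A noiseless relative of our problem is known in communication complexity: $n$ parties hold elements of a finite cyclic group and must tell apart two possible values of their sum. Buhrman, van Dam, H{\o}yer and Tapp~\cite{BDHT} solve it by sending the $1+\lceil\log_2(n-1)\rceil$ leading bits of the inputs, and our detector is a dithered real-valued version of their protocol. Lower bounds based on sumset inequalities are given in~\cite{BDHT} and by Apon, Katz and Malozemoff~\cite{AKM}. They apply to protocols that never err, and require about $n/2$ symbols per party, a factor of four fewer than the protocol uses. We too rely on the additive structure of the quantizer cells, but through a rearrangement inequality that controls the probability of error. Finally, the factor $(2/\pi)^n$ that we shall meet for one-bit sensors is familiar from Bell inequalities with continuous settings~\cite{Zukowski}.

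\subsection{Main results \& organization}

We first identify the least favorable noise. Any strong Gaussian interference of rank $n-1$ in general position is least favorable, and turns the problem into an equivalent one on a circle (Theorem~1). We then bound the worst-case error from both sides, for every $n$ and every SNR, by means of one explicit function (Theorem~2). At high SNR the bounds meet. They show that $2n-2$ levels are necessary and sufficient for a vanishing error, and give the exact behavior below, at and above this threshold. They also cover sensors that speak in an adaptive order and hear all earlier messages. Lastly, we find the exact rate at which a large network with a fixed number of levels loses its detection capability (Theorem~3).

The results concern the worst covariance and the strong-interference limit. We do not find the optimal design for each individual covariance, and our two bounds do not coincide when $n$ and $d$ are both finite.

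Sect.~\ref{sec:state} gives the model and the detector. The theorems are stated in Sect.~\ref{sec:theory} and applied in Sect.~\ref{sec:appl}, and Sect.~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Problem statement}
\label{sec:state}

\subsection{Preliminaries}

Throughout, $n\geq2$, $m\geq2$ and $r:=n-1$. We write $N$ for a standard Gaussian variable, independent of all other variables, $\phi$ and $\Phi$ for its density and distribution function, and $Q=1-\Phi$. Sensor $i$ observes the $i$th entry of $X\in\bR^n$, where
\beq
\cH_0:\;X\sim\cN(0,\Sigma),\qquad \cH_1:\;X\sim\cN(s,\Sigma),
\eeq
and $\Sigma$ is positive definite. The index $\theta\in\{0,1\}$ of the true hypothesis is uniformly distributed. The centralized detector has error probability $Q(\delta/2)$, where
\beq
\delta(s,\Sigma):=\sqrt{s^T\Sigma^{-1}s}=\max_{a\neq0}\frac{|a^Ts|}{\sqrt{a^T\Sigma a}}
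\label{eq:defl}
\eeq
is the deflection, and $\delta^2$ is the SNR.

\head{Definition 1} {\em (Architectures) In a sequential network each sensor speaks exactly once, and the earlier messages determine who speaks next. A message is an element of $\{1,\dots,m\}$ and is a Borel function of the speaker's observation and of the earlier messages. The decision $\hat\theta$ is a function of all the messages. The network is parallel if each message depends on the speaker's observation only.}\dend

\vspace*{2pt}
All the nodes may share random variables independent of $(\theta,X)$. This is only a convenience: for a given model, some realization of these variables gives a deterministic strategy that is at least as good.

For an architecture $\sA\in\{\mathrm{par},\mathrm{seq}\}$, let $P_\sA(s,\Sigma)$ be the infimum of $\Pr(\hat\theta\neq\theta)$ over all strategies. For $d>0$, the worst-case error is
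\beq
P^*_\sA(n,m,d):=\sup\left\{P_\sA(s,\Sigma):\ \delta(s,\Sigma)\geq d\right\}.
\eeq
Clearly $P^*_{\rm seq}\leq P^*_{\rm par}$. Two special models will be needed.

\head{Definition 2} {\em (Interference family) Fix $s$ and let $\Sigma_\lambda=\Sigma_0+\lambda^2\Gamma$, where $\Sigma_0$ is positive definite, $\Gamma$ is positive semidefinite, and the null space of $\Gamma$ is spanned by a vector $a$ with no zero entry. The residual deflection of the family is $|a^Ts|/\sqrt{a^T\Sigma_0a}$.}\dend

\vspace*{2pt}
By~(\ref{eq:defl}), $\delta(s,\Sigma_\lambda)$ is never smaller than the residual deflection. For an example let $e=(1,\dots,1)^T$, and take $s=de/\sqrt n$, $\Sigma_0=I$ and $\Gamma=I-ee^T/n$. The sensors then see the same signal in equicorrelated noise, and $\delta(s,\Sigma_\lambda)=d$ for every $\lambda$.

\head{Definition 3} {\em (Circular model) Let $L>0$ and $Z\sim\cN(\theta d,1)$. Let $Y_1,\dots,Y_r$ be independent and uniform on $\bR/L\bZ$, and independent of $(\theta,Z)$. Define $Y_n$ by
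\beq
Y_1+\dots+Y_n=Z \pmod L .
\eeq
Sensor $i$ observes $Y_i$. The infimum of the error probability in this model is denoted by $C_\sA(L)$.}\dend

\vspace*{2pt}
The model is symmetric: any $r$ of the $Y_i$'s are independent, uniform, and independent of $(\theta,Z)$.

\subsection{Detector design}
\label{sec:design}

Any network with $\delta=\delta(s,\Sigma)\geq d$ can produce the circular model locally. Put $a=(d/\delta^2)\Sigma^{-1}s$, so that
\[
Z:=a^TX+\sqrt{1-d^2/\delta^2}\,N\sim\cN(\theta d,1).
\]
Take shared dithers $D_1,\dots,D_r$, independent and uniform on $\bR/L\bZ$, and $D_n=\sqrt{1-d^2/\delta^2}\,N-\sum_{i\leq r}D_i$. The variables $Y_i=a_iX_i+D_i \bmod L$ then follow Definition~3. Therefore
\beq
P^*_\sA(n,m,d)\leq\inf_{L>0}C_\sA(L).
\label{eq:easy}
\eeq

\head{Definition 4} {\em (Periodic detector) Let $\Delta=L/m$. For $i\leq r$, sensor $i$ reports the point $\bar Y_i$ of $\Delta\bZ/L\bZ$ nearest to $Y_i$. The decision is $\hat\theta=1$ if and only if
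\beq
\sin\left(\frac{2\pi}{L}\left(\bar Y_1+\dots+\bar Y_r+Y_n-\frac d2\right)\right)>0 .
\label{eq:rule}
\eeq}\dend

\vspace*{2pt}
In a sequential network, sensor $n$ evaluates~(\ref{eq:rule}) and reports the outcome. Even a tandem suffices, since the running sum of the $\bar Y_i$'s takes only $m$ values. If $m$ is even, the rule can also be implemented in parallel. Indeed, $L/2$ is then a multiple of $\Delta$, so the sine can vanish only for $Y_n\in d/2+\Delta\bZ$. It is enough that sensor $n$ reports which of the $m$ arcs between these points contains $Y_n$.

From now on, a statement about $P^*$ {\em without subscript} applies to sequential networks with any $m$, and to parallel networks with even $m$.

The rounding errors are $Y_i-\bar Y_i=\Delta U_i$, where the $U_i$'s are independent, uniform on $[-\frac12,\frac12]$, and independent of $(\theta,Z)$. Let
\beq
V:=\frac{U_1+\dots+U_{n-1}}{m}.
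\label{eq:V}
\eeq
Then $\bar Y_1+\dots+\bar Y_r+Y_n=Z-LV$ modulo $L$. Since $N$ and $V$ have symmetric laws, the periodic detector has, under either hypothesis, the error probability
\beq
P_{\rm per}(L)=\Pr\left(\sin\left(\frac{2\pi}{L}\Big(\frac d2+N\Big)+2\pi V\right)<0\right).
\label{eq:Pper}
\eeq

\section{Asymptotic analysis}
\label{sec:theory}

\subsection{Relevant rearrangement background}

Let $\bT=\bR/\bZ$, with Lebesgue measure $\mu$ and convolution $*$, and let $\|u\|_\bT$ be the distance from $u$ to the nearest integer. A function on $\bT$ is {\em symmetric decreasing} if it is a nonincreasing function of $\|u\|_\bT$. For a set $A\subset\bT$, $A^\star$ is the arc centered at $0$ with measure $\mu(A)$. For $f\geq0$, $f^\star$ is the symmetric decreasing function with the same distribution as $f$. The following form of the Riesz--Sobolev inequality is due to Baernstein~\cite{Baernstein}; see also~\cite[Sect.~1]{ChristIliopoulou}.

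\head{Lemma 1} {\em (Rearrangement on the circle) For nonnegative measurable functions $f_1,f_2,f_3$ on $\bT$,
\[
\int_\bT (f_1*f_2)\,f_3\,d\mu\leq\int_\bT (f_1^\star*f_2^\star)\,f_3^\star\,d\mu .
\]}\dend

\vspace*{2pt}
The overlap of two arcs is a nonincreasing function of the distance between their centers. Decomposing into level sets, we see that the convolution of two bounded symmetric decreasing functions is again symmetric decreasing.

\head{Definition 5} {\em (Majorization) Let $f$ and $\kappa$ be bounded functions on $\bT$, with $\kappa$ symmetric decreasing. We write $f\prec\kappa$ if $\int_Ef\,d\mu\leq\int_{E^\star}\kappa\,d\mu$ for every measurable set $E$.}\dend

\subsection{Worst-case detection properties}

Reducing an observation modulo $L$ discards information, and one might hope to do better with quantizers that are not periodic, or whose periods are unrelated. Under strong interference there is no such gain.

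\head{Theorem 1} {\em (Least favorable noise) For both architectures, all $m$, and every interference family with residual deflection $d$,
\beq
\lim_{\lambda\to\infty}P_\sA(s,\Sigma_\lambda)=P^*_\sA(n,m,d)=\inf_{L>0}C_\sA(L).
\eeq}\dend

\pf See Appendix~\ref{app:1}.

\vspace*{2pt}
The worst case is thus approached whenever $n-1$ strong interferers are in general position. To evaluate it, define the triangular wave $\Lambda$ and the function $g$ by
\beq
\Lambda(u):=\tfrac12-2\|u\|_\bT,\qquad g(x):=\E\,Q\big(x\,\Lambda(V)\big).
\eeq
For the periodic detector with $L=2d$, the quantity $d\Lambda(V)$ is the signed distance to the nearest decision boundary that remains after rounding. Hence $g(d)$ is close to the error of that detector. The next theorem says that no strategy gains more than a fixed amount of deflection over this value.

\head{Theorem 2} {\em (Bounds at every SNR) For all $d>0$,
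\beq
g\big(d+\sqrt{8/\pi}\big)\;\leq\;P^*(n,m,d)\;\leq\;g(d)+Q(d/2).
\label{eq:main}
\eeq
The upper bound is achieved by the periodic detector with $L=2d$. The lower bound also holds for parallel networks with odd $m$.}\dend

\pf See Appendix~\ref{app:2}.

\vspace*{2pt}
The shift $\sqrt{8/\pi}<1.6$ does not depend on $n$, $m$ or $d$. Moreover $\Lambda\leq\frac12$, so the upper bound is at most $2g(d)$. This settles the high-SNR behavior.

\head{Corollary} {\em (High SNR) In both architectures, $P^*_\sA(n,m,d)\to0$ as $d\to\infty$ if and only if $m\geq2n-2$. More precisely:\newline
$i)$ If $m<2n-2$, then
\beq
\lim_{d\to\infty}P^*=\varepsilon(n,m):=\Pr\left(\|V\|_\bT>\tfrac14\right)>0 .
\label{eq:floor}
\eeq
$ii)$ If $m=2n-2$, then
\beq
\lim_{d\to\infty}d^{\,n-1}P^*=\frac{(n-1)^{n-1}}{(n-1)!}\,\E|N|^{n-1}.
\label{eq:crit}
\eeq
$iii)$ If $m>2n-2$, then
\beq
\lim_{d\to\infty}-\frac{\ln P^*}{d^2}=\frac18\left(1-\frac{2(n-1)}{m}\right)^2 .
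\label{eq:exponent}
\eeq}\dend

\pf The variable $V$ is supported on $[-\frac{r}{2m},\frac{r}{2m}]$, and its density is positive in the interior. By dominated convergence, $g(x)\to\Pr(\Lambda(V)<0)=\varepsilon(n,m)$ as $x\to\infty$. This limit is positive exactly when $m<2r$, and~(\ref{eq:main}) gives $i)$.

If $m=2r$, then $r\Lambda(V)=r/2-|U_1+\dots+U_r|\geq0$, and $\Pr(\Lambda(V)\leq y)=2(ry)^r/r!$ for $0\leq y\leq1/(2r)$. Since $g(x)=\Pr(\Lambda(V)<N/x)$, we get $g(x)=r^r\,\E|N|^r/(r!\,x^r)$ up to an exponentially small term. Both sides of~(\ref{eq:main}) then have the limit in $ii)$.

If $m>2r$, the essential infimum of $\Lambda(V)$ is $y_0=\frac12-\frac rm>0$. For every $y>y_0$,
\[
\Pr(\Lambda(V)\leq y)\,Q(xy)\leq g(x)\leq Q(xy_0),
\]
so $-x^{-2}\ln g(x)\to y_0^2/2$, and $iii)$ follows.

There remains a parallel network with odd $m$. If $m<2r$, the lower bound in~(\ref{eq:main}) keeps its error away from zero. If $m>2r$, it can use $m-1\geq2r$ of its levels.\pend

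\vspace*{2pt}
Let now the network grow while $m$ stays fixed. The error then tends to $1/2$, and the relevant quantity is the advantage $1-2P^*$ over a blind guess. Define
\beq
c_m:=\frac{\sin(\pi/m)}{\pi/m},\quad
\beta(d):=\max_{\omega>0}\left|\sin\frac{\omega d}{2}\right|e^{-\omega^2/2}.
\eeq
The maximum is attained at some $\omega_d\in(0,\pi/d]$, because every larger $\omega$ gives less than $\omega=\pi/d$.

\head{Theorem 3} {\em (Large networks) There are constants $K_m<\infty$ and $q_m<1$, depending only on $m$, such that for all $n\geq5$ and all $d>0$
\beq
\left|\frac{1-2P^*(n,m,d)}{\frac4\pi\,\beta(d)\,c_m^{\,n-1}}-1\right|\leq K_m\,q_m^{\,n}.
\label{eq:large}
\eeq
The same estimate holds for the periodic detector with $L=2\pi/\omega_d$.}\dend

\pf See Appendix~\ref{app:3}.

\vspace*{5pt}\noindent
{\em Remark.} The error of the periodic detector depends on the data only through the law of $a^TX$. It is therefore unchanged by any additional interference orthogonal to $a$, Gaussian or not, that is independent of the dithers.

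\section{Applications}
\label{sec:appl}

\subsection{Two one-bit sensors}

Take the setting of~\cite{WSB}, that is, a parallel network with $n=m=2$. Let $\Sigma_\lambda=I+\lambda^2ee^T$, so that the correlation coefficient $\lambda^2/(1+\lambda^2)$ tends to one, and let $s_1\neq s_2$. The residual deflection is $d=|s_1-s_2|/\sqrt2$, and by Theorem~1 the optimal error tends to $P^*(2,2,d)$. Here $V$ is uniform on $[-\frac14,\frac14]$, and~(\ref{eq:Pper}) gives $P_{\rm per}(2d)\leq\E|N|/d$. Thus
\[
P^*(2,2,d)\leq\frac{\sqrt{2/\pi}}{d},
\]
and by~(\ref{eq:crit}) the ratio of the two sides tends to one as $d\to\infty$. In this case the periodic detector consists of two square waves fused by an exclusive OR.

Both features are necessary. For any fusion rule other than the exclusive OR and its negation, one of the two decision regions is a product $A_1\times A_2$. Put $\alpha_i=\Pr(X_i\in A_i\,|\,\cH_0)$. The two laws of each single $X_i$ merge in total variation as $\lambda\to\infty$. Hence, under either hypothesis and up to $o(1)$, the probability of $A_1\times A_2$ lies between $(\alpha_1+\alpha_2-1)_+$ and $\min(\alpha_1,\alpha_2)$. This range has length at most $1/2$, so the error is at least $1/4-o(1)$. For $d>4\sqrt{2/\pi}$ and large $\lambda$, all such rules are therefore strictly suboptimal.

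Next, suppose that each quantizer has at most $B$ thresholds. Adding the signal to the noise then changes some message with probability at most $B(|s_1|+|s_2|)/(\lambda\sqrt{2\pi})$. To keep the error bounded away from $1/2$, the number of thresholds must grow at least linearly in $\lambda$.

\subsection{A few interferers}

Suppose that the noise is white apart from $p$ interferers, with $1\leq p\leq n-1$. That is, $\Sigma=I+HH^T$ for an $n\times p$ matrix $H$. Let $P^{(p)}$ be the supremum of the optimal error over all $(s,H)$ with $\delta\geq d$. We claim that
\beq
P^*(p+1,m,d)\leq P^{(p)}\leq P^*(p+1,m,d/\sqrt n).
\label{eq:rank}
\eeq

For the left inequality, place an interference family with $\Sigma_0=I$ on $p+1$ sensors, and give the others neither signal nor interference. The observations of the latter can be treated as shared randomness, and Theorem~1 applies.

For the right inequality, let $a=\Sigma^{-1}s/\delta$, so that $a^Ts=\delta$ and $\|a\|_2^2+\|H^Ta\|_2^2=1$. Fix a closed orthant containing $a$, and consider the vectors $b$ in it with $H^Tb=H^Ta$ and $\|b\|_1=\|a\|_1$. They form a polytope, cut from the orthant by $p+1$ linear equations. A vertex $b$ maximizing $b^Ts$ has at most $p+1$ nonzero entries. It satisfies $b^Ts\geq\delta$ and $b^T\Sigma b\leq\|a\|_1^2+\|H^Ta\|_2^2\leq n$. By~(\ref{eq:defl}), some $p+1$ sensors alone have deflection at least $d/\sqrt n$, which proves~(\ref{eq:rank}).

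It follows that $P^{(p)}\to\varepsilon(p+1,m)$ as $d\to\infty$, whatever the value of $n$. In the worst case, sensors with $k$ bits overcome $2^{k-1}$ interferers and no more.

\subsection{Choice of the bit budget}

\begin{table}
\caption{The worst-case error floor $\varepsilon(n,m)$}
\label{tab:floor}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
 & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n=6$\\ \hline
$m=2$ & $0$ & $1/4$ & $1/3$ & $19/48$ & $13/30$\\
$m=4$ & $0$ & $0$ & $1/24$ & $1/12$ & $119/960$\\
$m=6$ & $0$ & $0$ & $0$ & $1/192$ & $1/60$\\
$m=8$ & $0$ & $0$ & $0$ & $0$ & $1/1920$
\end{tabular}
\end{table}

Table~\ref{tab:floor} lists some values of~(\ref{eq:floor}), obtained from the Irwin--Hall law of $U_1+\dots+U_r$. Three one-bit sensors may be forced to err with probability arbitrarily close to $1/4$, however large the SNR is. With independent noise, by contrast, one bit from the best sensor gives an error of at most $Q(d/(2\sqrt n))$.

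For large networks there are three scales. With a fixed number of bits the advantage decays geometrically, and for one bit it is asymptotic to $2\beta(d)(2/\pi)^n$. If $m/\sqrt n\to\gamma\in(0,\infty)$, the central limit theorem gives
\[
\varepsilon(n,m)\to\Pr\left(\big\|N/(\gamma\sqrt{12})\big\|_\bT>\tfrac14\right),
\]
so a prescribed floor in $(0,\frac12)$ costs $\frac12\log_2n+O(1)$ bits per sensor. Removing the floor costs $1+\log_2(n-1)$ bits. By~(\ref{eq:exponent}), $j$ further bits recover the fraction $(1-2^{-j})^2$ of the centralized exponent.

\section{Summary}
\label{sec:concl}

Under the least favorable Gaussian correlation, distributed detection of a known signal is equivalent to testing a noisy sum of points on a circle. A rearrangement argument for that problem bounds the error of all quantizers and fusion rules, and periodic quantizers match the converse at high SNR and in large networks. In particular, $n$ sensors can guarantee a vanishing error exactly when each has at least $2n-2$ levels. The exact worst-case error at finite $n$ and $d$, and the exact constants for parallel networks with odd $m$, are left open.

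\appendices

\section{Proof of Theorem 1}
\label{app:1}

We need the fact that a convolution of two bounded functions has approximate periods. The argument is the classical Fourier-analytic one going back to Bogolyubov; see, e.g.,~\cite[Ch.~4]{TaoVu}.

\head{Lemma 2} {\em (Common approximate period) For every $\epsilon>0$ and integer $S\geq1$ there is an integer $K$ with the following property. Let $w_\sigma=v_\sigma*v'_\sigma$, $\sigma=1,\dots,S$, where $v_\sigma$ and $v'_\sigma$ are measurable functions on $\bR$ lying between $0$ and $\phi$. Let $0<t_0\leq1/K$. Then there is an integer $1\leq q\leq K$ such that $\|w_\sigma(\cdot+qt_0)-w_\sigma\|_1\leq\epsilon$ for all $\sigma$.}\dend

\pf Let $\hat v(\xi)=\int v(y)e^{-\mathrm{i}\xi y}dy$. Each $\hat v_\sigma$ is $1$-Lipschitz, and $\int|\hat v_\sigma|^2\leq2\pi\int\phi^2=\sqrt\pi$.

Fix $\eta\in(0,1)$ and let $\Omega_\sigma=\{\xi:|\hat v_\sigma(\xi)|\geq2\eta\}$. Around the points of a $2\eta$-separated subset of $\Omega_\sigma$, the open intervals of radius $\eta$ are disjoint, and $|\hat v_\sigma|\geq\eta$ on them. Such a subset thus has at most $\sqrt\pi/(2\eta^3)\leq\eta^{-3}$ points. Taking a maximal one for each $\sigma$, we obtain at most $J=S\lceil\eta^{-3}\rceil$ frequencies $\xi_j$ such that each point of each $\Omega_\sigma$ is within $2\eta$ of one of them.

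Put $K=\lceil2\pi/\eta\rceil^J$. By the pigeonhole principle there is $1\leq q\leq K$ such that $t=qt_0$ satisfies $|e^{\mathrm{i}\xi_jt}-1|\leq\eta$ for all $j$. Since $t\leq1$, we have $|e^{\mathrm{i}\xi t}-1|\leq3\eta$ on every $\Omega_\sigma$. Hence $|\hat v_\sigma(\xi)|\,|e^{\mathrm{i}\xi t}-1|\leq4\eta$ for all $\xi$, and Plancherel's theorem gives
\[
\|w_\sigma(\cdot+t)-w_\sigma\|_2\leq4\eta\,\|v'_\sigma\|_2\leq4\eta .
\]
Use the Cauchy--Schwarz inequality on $[-B,B]$, and the bound $0\leq w_\sigma\leq\phi*\phi$ outside it. This gives
\[
\|w_\sigma(\cdot+t)-w_\sigma\|_1\leq4\eta\sqrt{2B}+2\,\Pr\big(\sqrt2\,|N|>B-1\big).
\]
It remains to choose first $B$ and then $\eta$ in terms of $\epsilon$.\pend

\vspace*{2pt}
We now prove the theorem. Since $P_\sA(s,\Sigma_\lambda)\leq P^*_\sA$, in view of~(\ref{eq:easy}) it suffices to show that
\beq
\inf_LC_\sA(L)\leq\liminf_{\lambda\to\infty}P_\sA(s,\Sigma_\lambda).
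\label{eq:goal}
\eeq

{\em Normalization.} Scale the null vector $a$ so that $a^T\Sigma_0a=1$ and $a^Ts=d$, and multiply the $i$th observation by $a_i\neq0$. The data become $X^\circ+\lambda W$. Here the law of $(\theta,X^\circ)$ does not depend on $\lambda$, and $Z:=\sum_iX^\circ_i\sim\cN(\theta d,1)$. The vector $W$ is centered Gaussian, independent of $(\theta,X^\circ)$, and nondegenerate on the hyperplane $\sum_ix_i=0$.

The covariance of $(W_1,\dots,W_r)$ thus dominates $c^2I$ for some $c>0$. With $M=c\lambda$, the vector $\lambda W$ has the law of $MG+W'$, where $G_1,\dots,G_r$ are independent standard Gaussians, $G_n=-\sum_{i\leq r}G_i$, and $W'$ is independent of $G$. The sensors can add $W'$ themselves using shared randomness. Hence $P_\sA(s,\Sigma_\lambda)\geq P_M$, where $P_M$ is the optimal error for the data $X^\circ+MG$.

{\em Only the sum matters.} Fix $\epsilon>0$ and $L_0>0$. Take a deterministic strategy for $X^\circ+MG$ with error at most $P_M+\epsilon$. The inputs that produce a given sequence of messages form a product set. The decision is therefore
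\[
\psi(x)=\sum_\sigma\prod_{i=1}^nf_i^\sigma(x_i),
\]
with at most $m^n$ terms and with indicator functions $f_i^\sigma$. Define
\[
\rho(x)=\E\,\psi(x+MG),\qquad R(z)=\rho(0,\dots,0,z).
\]
The vector $x+MG$ is determined by $\sum_ix_i$ and by its first $r$ entries. The law of these entries is within total variation $\|x\|_2/M$ of $\cN(0,M^2I)$. Consequently
\beq
\Big|\rho(x)-R\Big(\sum_ix_i\Big)\Big|\leq\frac{\|x\|_2}{M}.
\label{eq:sumonly}
\eeq
Let $\E_\theta$ denote expectation under $\cH_\theta$. Applying~(\ref{eq:sumonly}) to $X^\circ$,
\beq
e_R:=\frac{\E_0R(Z)+\E_1[1-R(Z)]}{2}\leq P_M+\epsilon+\frac{\E\|X^\circ\|_2}{M}.
\label{eq:eR}
\eeq

{\em An approximate period.} Suppose $n\geq3$. Put $v_i^\sigma(y)=f_i^\sigma(My)\phi(y)$ and $F_\sigma=v_1^\sigma*\dots*v_r^\sigma$. Then
\[
R(z)=\sum_\sigma\int F_\sigma(y)\,f_n^\sigma(z-My)\,dy .
\]
With $w_\sigma=v_1^\sigma*v_2^\sigma$, and since $\|v_i^\sigma\|_1\leq1$,
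\[
|R(z+L)-R(z)|\leq\sum_\sigma\|w_\sigma(\cdot+L/M)-w_\sigma\|_1 .
\]
Apply Lemma~2 with $\epsilon/m^n$ in place of $\epsilon$, $S=m^n$ and $t_0=L_0/M$. The resulting $K$ does not depend on $M$ or on the strategy. For every $M\geq KL_0$ we obtain $L\in[L_0,KL_0]$ such that
\beq
\sup_z|R(z+L)-R(z)|\leq\epsilon .
\label{eq:period}
\eeq
If $n=2$, simply put $K=1$ and $L=L_0$.

{\em A strategy on the circle.} In the circular model with this $L$, let sensor $i$ take the representative $y_i\in[-L/2,L/2)$ of $Y_i$ and add $MG_i$, where $G$ is now shared randomness. The sensors then run the given strategy. Conditionally on the data, they decide $\cH_1$ with probability $\rho(y)$. We have $\sum_iy_i=Z+jL$ for an integer $j$, and by~(\ref{eq:sumonly}) $\rho(y)$ is within $\sqrt nL/M$ of $R(Z+jL)$.

If $n\geq3$ and $|Z|\leq L_0/2$, then $|j|\leq n$, and~(\ref{eq:period}) gives $|R(Z+jL)-R(Z)|\leq n\epsilon$. If $n=2$, then $j=0$ unless $Z-y_1\notin[-L/2,L/2)$, which given $Z$ has probability at most $|Z|/L$. In both cases
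\[
C_\sA(L)\leq e_R+n\epsilon+\frac{2\,\E|Z|}{L_0}+\frac{\sqrt n\,KL_0}{M}.
\]
Insert~(\ref{eq:eR}) and let $M\to\infty$, then $\epsilon\to0$ and $L_0\to\infty$. This proves~(\ref{eq:goal}).\pend

\section{Proof of Theorem 2}
\label{app:2}

{\em Upper bound.} With $L=2d$, eq.~(\ref{eq:Pper}) becomes $\Pr(\|V+N/(2d)\|_\bT>\frac14)$. Condition on $V$. By periodicity and the symmetry of $N$, we may replace $V$ by $\|V\|_\bT$. Put $x=d\Lambda(V)\leq d/2$. There is no error when $x-d<N<x$, so the conditional error is at most $Q(x)+Q(d-x)\leq Q(x)+Q(d/2)$. Averaging over $V$ gives the bound.

\vspace*{2pt}
{\em Lower bound.} Put $\ell=d+\sqrt{8/\pi}$. By Theorem~1, it suffices to show that every deterministic sequential strategy in the circular model, with any $L$, has error $P_e\geq g(\ell)$.

Let $\sigma\in\{1,\dots,m\}^r$ be a value of the first $r$ messages. It determines the first $r$ speakers. Write $u_1,\dots,u_r\in\bT$ for their observations divided by $L$. The messages equal $\sigma$ exactly when $u_i\in A_i^\sigma$ for all $i\leq r$, for certain sets $A_i^\sigma\subset\bT$. The set $A_i^\sigma$ depends only on $\sigma_1,\dots,\sigma_i$. As $\sigma_i$ varies with the earlier messages fixed, these sets partition $\bT$; some of them may be empty.

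The remaining sensor observes $Z-L\sum_iu_i$ modulo $L$. Given $\sigma$, the quantity $2\hat\theta-1$ is an $L$-periodic function $h_\sigma$ of this observation, with values $\pm1$. Since $1-2P_e=\frac12(\E_1-\E_0)[2\hat\theta-1]$, we get
\beq
1-2P_e=\sum_\sigma\int_{A_1^\sigma\times\dots\times A_r^\sigma}k_\sigma\Big(L\sum_{i}u_i\Big)\,du,
\label{eq:adv}
\eeq
where
\beq
k_\sigma(x)=\tfrac12\,\E\left[h_\sigma(d+N-x)-h_\sigma(N-x)\right].
\label{eq:k}
\eeq
We first show that a single function majorizes all the $k_\sigma$'s. Let $\Psi=2\Phi-1$ and
\[
\kappa(u):=\Psi\big(\ell\Lambda(u)\big),
\]
which is symmetric decreasing on $\bT$.

\head{Lemma 3} {\em (Extremal profile) Let $h$ be $L$-periodic and measurable with $|h|\leq1$, and let $k$ be defined from $h$ as in~(\ref{eq:k}). Then $k(L\,\cdot)\prec\kappa$.}\dend

\pf Write $k(x)=\E\,k_0(x+N)$, where $k_0(x)=\frac12[h(d-x)-h(-x)]$. Then $|k_0|\leq1$, and $k_0$ has mean zero over a period. Moreover,
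\[
\int_{x_1}^{x_2}k_0=\frac12\int_{-x_1}^{d-x_1}h-\frac12\int_{-x_2}^{d-x_2}h
\]
is at most $d$ in absolute value. It follows that $k$ is smooth, has mean zero, satisfies $|k|<1$, and obeys
\beq
\Big|\int_Ik\Big|\leq d\quad\text{for every bounded interval }I.
\label{eq:area}
\eeq

The function $\zeta=\Psi^{-1}\circ k$ is $1$-Lipschitz. This is a standard property of Gaussian smoothing (see~\cite{BakryLedoux}), and the proof is short. With $f=(1+k_0)/2\in[0,1]$, we have $\Phi(\zeta(x))=\E f(x+N)$, whose derivative is $\E[Nf(x+N)]$. Among $[0,1]$-valued functions with a given Gaussian mean, this expectation is extremal for indicators of half-lines. Its absolute value is thus at most $\phi(\zeta(x))$, whence $|\zeta'|\leq1$.

For $b>0$ and $0\leq\tau<1$, define
\[
S_\tau(b)=2\int_0^b(\Psi(z)-\tau)_+\,dz .
\]
Both $S_0(b)/b$ and $S_\tau(b)/S_0(b)$ are nondecreasing in $b$, because $\Psi$ and $(\Psi-\tau)_+/\Psi$ are nondecreasing. Also
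\beq
S_0(\ell/2)=\ell-4\int_0^{\ell/2}Q(z)\,dz>\ell-4\phi(0)=d .
\label{eq:Sd}
\eeq

Choose a period that begins at a zero of $k$. Within it, $\{k\neq0\}$ is a countable union of disjoint open intervals, on each of which $k$ keeps its sign and vanishes at both ends. Let $I$ be one of them, with length $|I|$, and put $a_I=\int_I|k|$. By~(\ref{eq:area}), $a_I\leq d$. We claim that
\begin{align}
a_I&\leq\frac{|I|}{\ell}\,S_0(\ell/2),\label{eq:c1}\\
\int_I(|k|-\tau)_+&\leq a_I\,\frac{S_\tau(\ell/2)}{S_0(\ell/2)}.\label{eq:c2}
\end{align}

If $|I|\geq\ell$, then~(\ref{eq:c1}) follows from~(\ref{eq:Sd}). Otherwise, use that $|\zeta|$ is at most the distance to the nearer end of $I$. This gives $a_I\leq S_0(|I|/2)$, and~(\ref{eq:c1}) follows from the monotonicity of $S_0(b)/b$.

For~(\ref{eq:c2}), define $b$ by $S_0(b)=a_I$, so that $b<\ell/2$. Let $b_I=\max_I|\zeta|$, and let $w(z)$ be the measure of $\{x\in I:|\zeta(x)|>z\}$. For $0\leq z<z'<b_I$, the function $|\zeta|$ crosses $(z,z']$ on both sides of its maximum, with speed at most one. Hence
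\beq
w(z)-w(z')\geq2(z'-z).
\label{eq:cross}
\eeq
In particular $w(z)\geq2(b_I-z)$, so $a_I=\int_0^\infty w\Psi'\geq S_0(b_I)$ and $b_I\leq b$.

Consider $D(z)=w(z)-2(b-z)_+$. By~(\ref{eq:cross}) it is nonincreasing on $[0,b_I)$, and it is nonpositive on $[b_I,\infty)$. It therefore changes sign at most once, from positive to negative. Since $\int_0^\infty D\Psi'=a_I-S_0(b)=0$, we have $\int_{z}^\infty D\Psi'\leq0$ for every $z\geq0$. At $z=\Psi^{-1}(\tau)$ this reads $\int_I(|k|-\tau)_+\leq S_\tau(b)$. The monotonicity of $S_\tau/S_0$ now gives~(\ref{eq:c2}).

Let $\tilde k=k(L\,\cdot)$. Summing~(\ref{eq:c1}) over all the intervals gives $\int_\bT|\tilde k|\leq S_0(\ell/2)/\ell$. As $\tilde k$ has mean zero, its positive and negative parts each have integral at most $S_0(\ell/2)/(2\ell)$. Summing~(\ref{eq:c2}) over the intervals of one sign, we obtain
\[
\int_\bT(\pm\tilde k-\tau)_+\leq\frac{S_\tau(\ell/2)}{2\ell}=\int_\bT(\pm\kappa-\tau)_+,\quad 0\leq\tau<1 .
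\]
The equality holds because $\ell\Lambda(u)$ is uniform on $[-\ell/2,\ell/2]$ when $u$ is uniform on $\bT$. Both $\tilde k$ and $\kappa$ have mean zero, and $(y+\tau)_+=y+\tau+(-y-\tau)_+$. Hence $\int_\bT(\tilde k-\tau)_+\leq\int_\bT(\kappa-\tau)_+$ for all $\tau\in(-1,1)$.

Finally, given a set $E$, take $\tau=\kappa(\mu(E)/2)$. Then
\[
\int_E\tilde k\leq\tau\mu(E)+\int_\bT(\kappa-\tau)_+=\int_{E^\star}\kappa ,
\]
as required.\pend

\head{Lemma 4} {\em (Convolution preserves majorization) If $f\prec\kappa'$, then $\one_A*f\prec\one_{A^\star}*\kappa'$ for every measurable $A\subset\bT$.}\dend

\pf Adding the same constant to $f$ and $\kappa'$, we may assume that both are nonnegative. The integral of $f^\star$ over a centered arc is the supremum of the integrals of $f$ over sets of the same measure, so it is at most the integral of $\kappa'$ over that arc. Decomposing into level sets, $\int f^\star w\leq\int\kappa'w$ for every bounded, nonnegative, symmetric decreasing $w$. Given $E$, take $w=\one_{A^\star}*\one_{E^\star}$. By Lemma~1,
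\begin{align*}
\int_E\one_A*f&\leq\int_{E^\star}\one_{A^\star}*f^\star=\int_\bT f^\star w\\
&\leq\int_\bT\kappa'w=\int_{E^\star}\one_{A^\star}*\kappa',
\end{align*}
and $\one_{A^\star}*\kappa'$ is symmetric decreasing.\pend

\vspace*{2pt}
We return to~(\ref{eq:adv}). Its term with index $\sigma$ is the integral over $A_r^\sigma$ of the convolution of $k_\sigma(L\,\cdot)$ with the indicators of $-A_1^\sigma,\dots,-A_{r-1}^\sigma$. By Lemma~3 and $r-1$ applications of Lemma~4, that term is at most $T(\mu(A_1^\sigma),\dots,\mu(A_r^\sigma))$, where
\[
T(\alpha_1,\dots,\alpha_r)=\int_{-\alpha_1/2}^{\alpha_1/2}\!\!\cdots\int_{-\alpha_r/2}^{\alpha_r/2}\kappa\Big(\sum_iu_i\Big)\,du .
\]
As a function of one $\alpha_i\in[0,1]$, $T$ is the integral of a symmetric decreasing function over $[-\alpha_i/2,\alpha_i/2]$. It is therefore concave in each variable separately.

Sum first over $\sigma_r$. The first $r-1$ arguments of $T$ stay fixed, while the $m$ values of the last one add up to one. By concavity, replacing each of them by $1/m$ does not decrease the sum. The last argument then no longer depends on $\sigma$, and we can repeat the step for $\sigma_{r-1},\dots,\sigma_1$. The outcome is
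\[
1-2P_e\leq m^r\,T\big(\tfrac1m,\dots,\tfrac1m\big)=\E\,\kappa(V)=1-2g(\ell),
\]
which is the lower bound in~(\ref{eq:main}).\pend

\section{Proof of Theorem 3}
\label{app:3}

{\em The periodic detector.} Let $\omega=\omega_d$ and $L=2\pi/\omega$. The Fourier series of $\mathrm{sgn}(\sin y)$ converges boundedly, so~(\ref{eq:Pper}) gives
\[
1-2P_{\rm per}(L)=\frac4\pi\sum_{j=1,3,\dots}\frac{\gamma_j^{\,r}}{j}\,\sin\Big(\frac{j\omega d}{2}\Big)e^{-j^2\omega^2/2},
\]
with $\gamma_j=\sin(\pi j/m)/(\pi j/m)$. The term $j=1$ equals $\frac4\pi\beta(d)c_m^r$. For $j\geq3$, the ratio
\[
\frac{|\gamma_j|}{c_m}=\frac{|\sin(\pi j/m)|}{j\sin(\pi/m)}
\]
is smaller than one and tends to zero, so it is at most some $q<1$ depending only on $m$. The terms with $j\geq3$ thus add up, in absolute value, to at most
\beq
\frac4\pi\,\beta(d)\,c_m^r\;\frac{q^{\,r-1}}{\sin(\pi/m)}\sum_{j\geq3}\frac1{j^2}.
\label{eq:rem}
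\eeq

{\em Converse.} By Theorem~1 we may again start from~(\ref{eq:adv}). Hats now denote Fourier coefficients on $\bT$. A real function bounded by one has coefficients of modulus at most $2/\pi$ at every nonzero frequency. By~(\ref{eq:k}), the coefficient of $k_\sigma(L\,\cdot)$ at $0$ vanishes, and at $j\geq1$ its modulus is at most
\[
\frac2\pi\left|\sin\frac{\pi jd}{L}\right|e^{-2\pi^2j^2/L^2}\leq\frac2\pi\,\beta(d).
\]
Parseval's identity then yields
\beq
1-2P_e\leq\frac4\pi\,\beta(d)\sum_\sigma\sum_{j\geq1}w_j^\sigma,\quad
w_j^\sigma:=\prod_{i=1}^r\big|\hat\one_{A_i^\sigma}(j)\big| .
\label{eq:four}
\eeq
Each term other than a largest one is at most its geometric mean with that largest term, so
\beq
\sum_{j\geq1}w_j^\sigma\leq\max_{j\geq1}w_j^\sigma+\sum_{1\leq j<j'}\sqrt{w_j^\sigma w_{j'}^\sigma}.
\label{eq:split}
\eeq
We show that the maximum accounts for the main term, and that the pairs are negligible.

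Let $\mu(A)=\alpha$ and $j'\geq1$. Choose a phase $\vartheta$ such that $|\hat\one_A(j')|=\int_A\chi$, where $\chi(u)=\cos(2\pi j'u-\vartheta)$. The set $E=\{\chi>\cos\pi\alpha\}$ has measure $\alpha$, and $\int_E\chi=\sin(\pi\alpha)/\pi$. Hence
\beq
\frac{\sin\pi\alpha}{\pi}-|\hat\one_A(j')|=\int_{A\triangle E}|\chi-\cos\pi\alpha|\geq0 .
\label{eq:deficit}
\eeq
By concavity, the numbers $\sin(\pi\alpha)/\pi$ add up to at most $c_m$ over the $m$ cells of a partition. Summing successively over $\sigma_r,\dots,\sigma_1$, we get
\beq
\sum_\sigma\max_jw_j^\sigma\leq c_m^r .
\label{eq:top}
\eeq

Now let $1\leq j<j'$. The set $E$ has period $1/j'$, so $\hat\one_E(j)=0$, and $|\hat\one_A(j)|\leq\mu(A\triangle E)$. Under $\mu$, the function $\chi$ has the arcsine law on $[-1,1]$. Among intervals of length $2y\leq2$, this law gives most mass to $[1-2y,1]$, namely $\frac2\pi\arcsin\sqrt y\leq\sqrt y$. The integral in~(\ref{eq:deficit}) is therefore at least $\int_0^{\mu(A\triangle E)}t^2\,dt$, and
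\[
|\hat\one_A(j')|\leq\frac{\sin\pi\alpha}{\pi}-\frac13\,|\hat\one_A(j)|^3 .
\]
For a partition of $\bT$ into $m$ cells $A$, put $x_j=\sum_A|\hat\one_A(j)|$. Then $x_j\leq c_m$ and, by the convexity of the cube, $x_{j'}\leq c_m-x_j^3/(3m^2)$. The Cauchy--Schwarz inequality gives
\beq
\sum_A\sqrt{|\hat\one_A(j)|\,|\hat\one_A(j')|}\leq\sqrt{x_jx_{j'}}\leq\bar c_m,
\label{eq:pair}
\eeq
where
\[
\bar c_m:=\max_{0\leq x\leq c_m}\sqrt{x\Big(c_m-\frac{x^3}{3m^2}\Big)}<c_m .
\]

For each pair $j<j'$, apply~(\ref{eq:pair}) to the sums over $\sigma_r,\dots,\sigma_5$. For each of the $m^4$ values of the first four messages, H\"older's inequality and Parseval's identity give $\sum_j\prod_{i\leq4}|\hat\one_{A_i^\sigma}(j)|^{1/2}\leq1$. It follows that
\beq
\sum_\sigma\sum_{1\leq j<j'}\sqrt{w_j^\sigma w_{j'}^\sigma}\leq m^4\,\bar c_m^{\,r-4}.
\label{eq:rest}
\eeq
Combining~(\ref{eq:four}), (\ref{eq:split}), (\ref{eq:top}) and~(\ref{eq:rest}),
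\[
1-2P^*\leq\frac4\pi\,\beta(d)\left(c_m^r+m^4\,\bar c_m^{\,r-4}\right).
\]
Together with~(\ref{eq:rem}) and $P^*\leq P_{\rm per}(L)$, this proves~(\ref{eq:large}).\pend

\end{document}
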